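# A short proof of the classification of Morse–Smale diffeomorphisms without heteroclinic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Grines, Laudenbach and Pochinka proved that a Morse–Smale diffeomorphism of a closed 3-manifold without heteroclinic curves is determined up to conjugacy by its scheme. We give a short proof that uses no 3-manifold topology. The conjugacy is extended over the one-dimensional invariant manifolds by an explicit formula, which inserts a collar between consecutive leaves of the lamination. The proof works unchanged in every dimension $d\ge3$ for saddles of codimension one.

## 1. Introduction

Let $M$ be a closed connected smooth manifold of dimension $d\ge 3$, not necessarily orientable. A $C^1$ diffeomorphism $f$ of $M$ is *Morse–Smale* if its non-wandering set consists of finitely many hyperbolic periodic points whose stable and unstable manifolds meet transversely. Let $\Omega_k$ be the set of periodic points $p$ of *index* $\dim W^u_p=k$.

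Let $G(M)$ be the class of Morse–Smale diffeomorphisms whose saddles all have index $1$ or $d-1$ and for which
$$W^u(\Omega_{d-1})\cap W^s(\Omega_1)=\emptyset .$$
For $d=3$ this says exactly that there are no heteroclinic curves. For $f\in G(M)$ put
$$A=W^u(\Omega_0\cup\Omega_1),\qquad R=W^s(\Omega_{d-1}\cup\Omega_d),\qquad V=M\setminus(A\cup R).$$

The projection $V\to\hat V=V/f$ is a connected infinite cyclic covering of a closed manifold. It defines an epimorphism $\eta:H_1(\hat V;\mathbb Z)\to\mathbb Z$, equal to $n$ on the projection of a path from $y$ to $f^n(y)$. The lamination $\hat\Gamma^u$ has one leaf $(W^u(O)\cap V)/f$ for each orbit $O\subset\Omega_{d-1}$. The lamination $\hat\Gamma^s$ has one leaf $(W^s(O)\cap V)/f$ for each orbit $O\subset\Omega_1$.

The *scheme* of $f$ is $(\hat V,\eta,\hat\Gamma^s,\hat\Gamma^u)$. Objects attached to a second diffeomorphism $f'$ carry a prime. Two schemes are *equivalent* if some homeomorphism $\hat\varphi:\hat V\to\hat V'$ satisfies $\eta=\eta'\hat\varphi_*$ and maps $\hat\Gamma^s,\hat\Gamma^u$ onto $\hat\Gamma'^s,\hat\Gamma'^u$, leaf to leaf.

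**Theorem.** *Diffeomorphisms $f\in G(M)$ and $f'\in G(M')$ are topologically conjugate if and only if their schemes are equivalent.*

### Previous work

For $d=3$ this is Theorem 1 of Bonatti, Grines, Laudenbach and Pochinka [1]. It followed the gradient-like case [2] and the case of finitely many heteroclinic orbits [3]. Bonatti, Grines and Pochinka [4] then extended the method of [1] to allow heteroclinic curves, for orientation-preserving diffeomorphisms of orientable 3-manifolds. We do not treat heteroclinic curves. In higher dimensions, diffeomorphisms without any heteroclinic intersections were classified by schemes in [6].

The proofs in [1] and [4] are the only ones I know that allow infinitely many heteroclinic orbits. The proof in [1] has three main parts:

1. It constructs mutually compatible stable and unstable foliations around all saddles.
2. It constructs a conjugacy between the one-dimensional manifolds that respects the holonomies, together with a hierarchy of neighbourhoods that protects earlier corrections from later ones.
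3. It straightens the conjugacy by extending homeomorphisms over solid tori. This uses the Schoenflies theorem, Moise's triangulation theorem and Hauptvermutung, and Alexander's theorem.

### What is new

Near a one-dimensional stable manifold, the unstable leaves are horizontal discs that cut a neighbourhood into slabs. The given conjugacy respects the slabs, but it is undefined on the vertical axis and may behave badly near it.

We do not straighten it. On the floor of each slab we insert a conical collar that contains the axis. We use a product map on the collar and squeeze the old map into the remaining space. The old map then approaches the axis only at the apex of the cone, where continuity is immediate.

This formula (Lemma 5) replaces part 3. It treats all slabs at once and changes nothing on the leaves, and part 2 is no longer needed. Of part 1, only one auxiliary line field remains. The only substantial topological tool is invariance of domain, which is why the dimension plays no role.

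The plan of treating saddles in order, in product coordinates, is that of [1]. Section 3 is a simple case of Palis's construction of tubular families [7]. Adding a collar and pushing it in is a classical device, see Connelly [5]. For a separatrix without heteroclinic points it is already used in [1, Proposition 5.2 of the arXiv version]. The new point is that a conical collar handles the heteroclinic case as well.

## 2. Standard facts

We use the following facts for $f$ and for $f^{-1}$; see [7], [8, Chapter 2], [9, Chapter 2] and [10].

**(F1) Smale's order.** The unstable manifolds are embedded and partition $M$, as do the stable manifolds. For each periodic orbit, $W^u(O)\cap W^s(O)=O$. For distinct orbits write $O\prec O^*$ if $W^s(O)\cap W^u(O^*)\ne\emptyset$. This is a strict partial order along which the index does not decrease. The closure of $W^u(O^*)$ is the union of the $W^u(O)$ with $O\preceq O^*$.

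**(F2) Filtration.** Let $\Sigma$ be a union of periodic orbits that is closed downwards under $\prec$. Then $W^u(\Sigma)$ is compact and $W^s(\Sigma)$ is open. The forward iterates of any compact subset of $W^s(\Sigma)$ approach $W^u(\Sigma)$ uniformly.

**(F3) The λ-lemma.** Let an iterate $g$ of $f$ fix a saddle $p$. There are arbitrarily small $C^1$ coordinate boxes $Q=D^u\times D^s$ at $p$, whose axes are the local invariant manifolds. Their coordinates $(u,w)$ satisfy
$$\|u\circ g^{-1}\|\le\lambda\|u\|,\qquad \|w\circ g\|\le\lambda\|w\|,\qquad \lambda<1 .$$
Take a $C^1$-compact family of graphs $\Delta$ over a disc about $p$ in $D^u$, each crossing the interior of $D^s$. For large $n$ the graph transform
$$\Delta^n=\{g^ny:\ y\in\Delta,\ \ y,gy,\dots,g^ny\in Q\}$$
is a graph over all of $D^u$. It depends continuously on $\Delta$ and tends to $D^u$ in the $C^1$ topology, uniformly in $\Delta$.

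**(F4) Passage near a saddle.** There is a compact set $K\subset\operatorname{int}D^s\setminus\{p\}$ with the following property. Let $y_n\in Q\setminus D^u$ and $w(y_n)\to0$. Along a subsequence there are $j_n\to\infty$ such that $y_n,\dots,g^{-j_n}y_n\in Q$ and $g^{-j_n}y_n$ converges to a point of the interior of $K$ in $D^s$. To see this, iterate backwards until $\|w\|$ first exceeds a fixed small constant.

**(F5) Linear coordinates.** For a saddle orbit $O$, the manifolds $W^u_p$ and $W^s_p$, $p\in O$, can be identified homeomorphically with Euclidean spaces so that $f$ acts linearly, with $|fx|=2|x|$ on $W^u(O)$ and $|fz|=|z|/2$ on $W^s(O)$.

Number the orbits in $\Omega_{d-1}$ as $O_1,\dots,O_m$, so that $O_i\prec O_j$ implies $i<j$. Put
$$L=W^u(\Omega_{d-1}),\qquad A_i=A\cup\bigcup_{j\le i}W^u(O_j),\qquad U_i=V\cup\bigcup_{j\le i}W^s(O_j).$$
By (F1) and (F2):

- $A_i$ is compact and $U_i$ is open;
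- compact subsets of $U_i$ are attracted uniformly to $A_i$;
- $L$ is closed in $M\setminus A$;
- $W^u(O_i)\setminus O_i\subset U_{i-1}$ and $W^s(O_i)\setminus O_i\subset U_i\setminus A_i$.

A *separatrix* of $p\in\Omega_{d-1}$ is a component of $W^s_p\setminus\{p\}$.

## 3. A foliation transverse to $L$

Consider a family of disjoint, injectively immersed $C^1$ manifolds of equal dimension, called *leaves*, with locally closed union $Y$. Call it *laminar at* $y_0\in Y$ if, in a $C^1$ chart at $y_0$, each nearby $y\in Y$ lies on a *plaque* depending $C^1$-continuously on $y$. Here a plaque is a graph over a fixed disc, embedded in a leaf. By the implicit function theorem, any chart whose second factor is transverse to the leaf at $y_0$ can be used. Two plaques over the same disc are equal or disjoint, because their coincidence set is open and closed.

**Lemma 1.** *Let $p$ be a saddle, and let an invariant family have $W^u_p$ as a leaf. Suppose it is laminar and transverse to $W^s_p$ at each point of $Y\cap W^s_p\setminus\{p\}$. Then it is laminar at each point of $W^u_p$.*

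*Proof.* Take a box $Q$ with $Y\cap Q$ compact, and take $K$ as in (F4). By compactness, the points $c\in Y\cap K$ have plaques $\Delta_c$ over a common disc. These plaques cover $Y$ near each interior point of $K$.

By (F4), for any $n_0$, each point of $Y$ close enough to $p$ lies on $D^u$ or on some $\Delta_c^n$ with $n\ge n_0$. By (F3), for large $n_0$ these sets form a $C^1$-compact family of graphs over $D^u$. Each lies in a leaf, so any two are equal or disjoint. By compactness, the graph through a point therefore depends continuously on that point. So the family is laminar near $p$, and by invariance along all of $W^u_p$. ∎

**Lemma 2.** *The family of unstable manifolds forming $L$ is laminar everywhere. Moreover, $L\cap V$ has arbitrarily small invariant open neighbourhoods $T_0\subset V$ such that:*

- *the sets $T_i=T_0\cup\bigcup_{j\le i}W^s(O_j)$ are open;*
- *$T_m$ is filled by an invariant laminar family $\mathcal F$ of curves transverse to $L$, and each $W^s_p$ with $p\in\Omega_{d-1}$ is a leaf of $\mathcal F$.*

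*Proof.* The first claim follows from Lemma 1 by descending induction on $i$, since $W^s(O_i)\setminus O_i$ meets $W^u(O_j)$ only for $j>i$.

Thus $\hat\Gamma^u$ is a closed set with a continuous tangent hyperplane field. Give the $C^1$ manifold $\hat V$ a compatible smooth structure and a metric. Extend the normal line field of $\hat\Gamma^u$ to a small open neighbourhood, and approximate it by a smooth line field, still transverse to $\hat\Gamma^u$. Lifting the neighbourhood and the integral curves gives $T_0$, and $\mathcal F$ on $T_0$.

Suppose that $T_{i-1}$ is open and $\mathcal F$ is laminar on it. This invariant set contains $W^u(O_i)\setminus O_i$, so (F4) for $f^{-1}$ shows that $T_i$ is open. Add the curves $W^s_p$, $p\in O_i$, as leaves. They are transverse to $L$ by the Morse–Smale condition. Lemma 1 for $f^{-1}$ shows that the enlarged family is laminar. ∎

**The picture near a saddle.** Let $p\in\Omega_{d-1}$, and let $g$ be the first iterate of $f$ that preserves each separatrix of $p$. In a small box at $p$, the plaques of $\mathcal F$ are nearly vertical and those of $L$ are nearly horizontal. Let $\pi(y)$ be the point where the $\mathcal F$-plaque of $y$ crosses $D^u$. Then $(\pi,w)$ is a topological chart near $p$ with these properties:

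- the plaques of $\mathcal F$ are the segments $\pi=\text{const}$, and $\pi g=g\pi$;
- $L$ is a union of disjoint graphs $w=\ell_c(x)$, one through each $c\in L\cap D^s$ near $p$;
- $\ell_c(x)$ is continuous in $(c,x)$, and $\ell_p=0$.

## 4. Tubes

Fix $i\ge1$ and write $O=O_i$. Let
$$E=\bigsqcup_{p\in O}W^u_p\times W^s_p ,$$
with $f$ acting diagonally. By (F5), each component has coordinates $(x,z)\in\mathbb R^{d-1}\times\mathbb R$. We identify $W^u(O)$ with $\{z=0\}$ and $W^s(O)$ with the *axis* $\{x=0\}$. A dot over a set means that the axis is removed.

The function $\tau=|x||z|$ is invariant. Put $N_\varepsilon=\{\tau\le\varepsilon\}$. Every orbit in $\dot N_\varepsilon$ meets the compact set $N_\varepsilon\cap\{1\le|x|\le2\}$. Hence
$$\text{every invariant neighbourhood of } W^u(O)\setminus O \text{ contains some } \dot N_\varepsilon. \tag{1}$$

The set $C=L\cap W^s(O)$ is invariant, closed in $W^s(O)$, and contains $O$. By transversality it is countable.

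**Lemma 3.** *For small $\varepsilon$ there is an equivariant embedding $\chi:N_\varepsilon\to T_i\setminus A_{i-1}$, equal to the identity on $W^u(O)\cup W^s(O)$, such that:*

- *vertical segments go to arcs of $\mathcal F$;*
- *$\chi^{-1}(L)=\{z\in C\}$, and each level $\{z=c\}$ with $c\in C$ goes into the leaf of $L$ through $c$.*

*Proof.* Let $\gamma$ be a separatrix of $p\in O$, and work in the chart $(\pi,w)$, taken inside $T_i$. Choose $a\in\gamma$ close to $p$. If $\gamma$ meets $C$, take $a\in C$ and let $\Delta$ be its plaque. Otherwise let $\Delta$ be the disc $w=w(a)$. Over a small round disc $D\subset D^u$ about $p$, the discs $\Delta$ and $g\Delta$ are disjoint graphs, of functions $\ell_a$ and $\ell_{ga}$.

Let $J=[ga,a]\subset\gamma$. We now have a graph $\ell_z$ through each $z\in\partial J\cup(C\cap J)$. On each complementary interval, interpolate affinely between the two end graphs to get a graph $\ell_z$ through every $z\in J$. For $(x,z)\in D\times J$, let $\chi(x,z)$ be the point with $\pi=x$ and $w=\ell_z(x)$. This map is continuous and injective, and $\chi(gx,ga)=g\chi(x,a)$ where both sides are defined.

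Do this for one separatrix in each of the one or two orbits of separatrices of $O$. Take $\varepsilon$ so small that $N_\varepsilon\cap\{z\in J\}\subset D\times J$. Extend $\chi$ equivariantly to $N_\varepsilon\cap\{z\neq0\}$, and put $\chi(x,0)=x$. For $x\in D$ and $z\in g^nJ$ with $n\geq0$, the point $\chi(x,z)=g^n\chi(g^{-n}x,g^{-n}z)$ has $\pi=x$ and $w=O(\lambda^n)$. So $\chi$ is continuous near $O$, and hence everywhere by equivariance. The two listed properties hold by construction.

It remains to prove injectivity. As $\varepsilon\to0$, each block $B=\chi(N_\varepsilon\cap\{z\in J\})$ shrinks to its core $J$. So the blocks lie in a fixed compact subset of $U_i\setminus A_i$. By (F2), that set meets only finitely many of its iterates. Hence, for small $\varepsilon$, two iterates of blocks are disjoint whenever their cores are.

The remaining pairs are iterates of $(B,gB)$. These two blocks lie on opposite sides of $g\Delta$ and meet only at points already identified in $E$. Finally, all iterates of blocks miss $A_i\supset W^u(O)$. So $\chi$ is injective and its image misses $A_{i-1}$.

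By invariance of domain, $\chi$ is an open embedding on $\{\tau<\varepsilon\}$. Decreasing $\varepsilon$ finishes the proof. ∎

Fix such a tube, call it $N$, and identify it with its image. It may accumulate on the unstable manifolds of earlier saddles. The next lemma controls it there.

For $y,y^*\in E$, write $y\sim y^*$ if they are equal or are joined by a vertical segment whose interior misses $\{z\in C\}$.

**Lemma 4.** *Suppose $y_n\in N$ converge in $M$ to $y\in U_i\setminus N$. Then $y\in W^u(O_j)$ for some $j<i$. If moreover $y_n^*\in N$ and $y_n^*\sim y_n$, then $y_n^*\to y$.*

*Proof.* Write $y_n=(x_n,z_n)$. The compact set $\{y\}\cup\{y_n\}_n$ is attracted to $A_i$, which misses the compact set $N\cap\{1\le|z|\le2\}$. Hence $|z_n|$ is bounded. Since $y\notin N$, it follows that $|x_n|\to\infty$. The compact set $N\cap\{1\le|x|\le2\}\subset U_{i-1}$ is attracted to $A_{i-1}$, so $y\in A_{i-1}\setminus A$. This proves the first claim.

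Say $y\in W^u_q$. After applying a fixed iterate of $f$, we may assume that $y$ lies in the chart $(\pi,w)$ at $q$. The $y_n$ are not on $W^u_q\subset A_{i-1}$. Splitting the sequence, we may assume that they all lie on the side of one separatrix $\gamma$ of $q$.

We claim that $\gamma$ meets $L$. By (F4), iterates of the $y_n$ accumulate at some $v\in\gamma\subset U_i$. If $v\notin N$, then $v\in L$ by the first claim. If $v=(x,z)\in N$, then the vertical segment from $v$ to $(x,0)\in L$ lies in the $\mathcal F$-leaf $W^s_q$. It misses $q\in A_{i-1}$, so it lies in $\gamma$. This proves the claim.

By invariance, there are points $c\in\gamma\cap L$ arbitrarily close to $q$. For any such $c$ and all large $n$, the point $y_n$ lies strictly between the graphs $w=0$ and $w=\ell_c$. The $\mathcal F$-arc from $y_n$ to $y_n^*$ cannot cross either graph, so it is a segment $\pi=\text{const}$ between them. Since $\ell_c\to0$ as $c\to q$, we get $y_n^*\to y$. ∎

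## 5. Inserting collars

A *gap* is a component of $W^s(O)\setminus C$. Since $C$ is invariant, a gap is either a whole separatrix or a bounded interval with both ends in one separatrix. A *cell* is a gap or a point of $C$.

**Lemma 5.** *Let $h=(X,Z):\dot N_\varepsilon\to\dot E$ be an equivariant embedding. Suppose that $h$ is the identity on $\{z=0\}$ and that $Z(x,z)$ always lies in the same cell as $z$. Then there is an equivariant continuous bijection*
$$\tilde h:N_\varepsilon\to h(\dot N_\varepsilon)\cup W^s(O)$$
*which is the identity on the axis and has the following properties for $y\in\dot N_\varepsilon$:*

*(a) $\tilde h(y)=h(y)$ if $\tau(y)=\varepsilon$ or $z(y)\in C$;*

*(b) there is $y^*\in\dot N_\varepsilon$ with $y^*\sim y$ and $\tilde h(y)\sim h(y^*)$.*

*Proof.* The function $|X|/|x|$ is continuous and invariant, hence bounded by some $\mu\ge1$. So $X$ extends continuously to $N_\varepsilon$ by $X(0,z)=0$. By invariance of domain and (1), we can fix $0<\delta<\varepsilon$ with
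$$\dot N_{\mu\delta}\subset h(\dot N_\varepsilon\cap\{\tau<\varepsilon\}).\tag{2}$$

On $\{z\in C\}$ put $\tilde h(x,z)=(X(x,z),z)$.

Now let $I$ be a gap and $a$ its endpoint nearest to $O$. Consider the *slab* $S=N_\varepsilon\cap\{z\in\bar I\}$, with *floor* $\{z=a\}$. The map $h_a(x)=X(x,a)$ is continuous and injective, hence open on the interior of its domain. We define collars $P,P'$ on the floor, and vertical embeddings $\kappa,\kappa'$ of $\dot E\cap\{z\in\bar I\}$ into itself that push points out of these collars.

*Case 1: $I$ is bounded, with other endpoint $b$.* Replace $z$ by the coordinate $t\in[0,1]$, where $z=a+t(b-a)$. Put
$$D=\{|x||b|\le\delta\},\qquad \beta(x)=\max\bigl(0,\ 1-|x||b|/\delta\bigr).$$
Let $\beta'=\beta\circ h_a^{-1}$ on $h_a(D)$ and $\beta'=0$ elsewhere. Then $\beta'$ is continuous, and both functions equal $1$ exactly at $x=0$. Set
$$P=\{x\in D,\ t\le\beta(x)\},\qquad \kappa(x,t)=\bigl(x,\ \beta(x)+(1-\beta(x))\,t\bigr).$$
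Define $P'$ and $\kappa'$ in the same way from $h_a(D)$ and $\beta'$. Note that $D\times\bar I\subset N_\delta$ and $h_a(D)\times\bar I\subset N_{\mu\delta}$.

*Case 2: $I$ is a separatrix.* Then $a=0$ and $h_a=\mathrm{id}$. Use the coordinates $(x,\tau)$ off the axis, and set
$$P=P'=S\cap\{\tau\le\delta/2\},\qquad \kappa(x,\tau)=\kappa'(x,\tau)=\Bigl(x,\ \max\bigl(\tau,\tfrac{\tau+\delta}{2}\bigr)\Bigr).$$

In both cases, $\kappa$ moves points only within $N_\delta$, and $\kappa'$ only within $N_{\mu\delta}$. Together with (2), this gives
$$S=P\cup\kappa(\dot S),\qquad h(\dot S)\cup(\{0\}\times\bar I)=P'\cup\kappa'h(\dot S).$$
In each union the two pieces meet exactly along the top of the collar, minus the axis. Define
$$\boxed{\ \tilde h=h_a\times\mathrm{id}\ \text{ on }P,\qquad \tilde h=\kappa'\circ h\circ\kappa^{-1}\ \text{ on }\kappa(\dot S).\ }$$

On the overlap, both formulas send $\kappa(x,a)$ to $\kappa'(h_a(x),a)$. They map the two pieces, and their overlap, bijectively onto the corresponding sets in the second union. So $\tilde h$ is a bijection between the two unions.

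On the boundary levels of the slab, $\tilde h$ agrees with its definition on $\{z\in C\}$. On $\{\tau=\varepsilon\}$ it equals $h$, by (2). The construction commutes with $f$. So the slabs fit together into an equivariant bijection that fixes the axis and satisfies (a). For (b), take $y^*=y$ if $z(y)\in C$. Otherwise take $y^*=(x,a)$ on $P$ and $y^*=\kappa^{-1}(y)$ on $\kappa(\dot S)$.

*Continuity on one slab.* By pasting, the only point in question is the apex $(x,t)=(0,1)$ in Case 1. Let points $(x_n,t_n)\in\kappa(\dot S)$ tend to it. Their images $(x_n',t_n')$ satisfy
$$|x_n'|\le\mu|x_n|\to0,\qquad 1\ge t_n'\ge\beta'(x_n')\to1 .$$
So the images tend to the apex.

*Continuity across slabs.* Let $y_n\to y=(x,z)$ in $N_\varepsilon$. Passing to subsequences, we may assume either that all $y_n$ lie in one slab, which has been treated, or that the cells $I_n\ni z(y_n)$ shrink to the point $z\in C$. In the second case $y_n^*\to y$, where we take $y_n^*=y_n$ on the axis. The first coordinate of $\tilde h(y_n)$ is $X(y_n^*)$, and the second lies in $\bar I_n$. Hence $\tilde h(y_n)\to(X(y),z)=\tilde h(y)$. ∎

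## 6. Proof of the Theorem

A conjugacy preserves invariant manifolds and their dimensions, so it induces an equivalence of schemes.

Conversely, let $\hat\varphi$ be an equivalence. Since $\eta=\eta'\hat\varphi_*$, it lifts to a homeomorphism $\varphi:V\to V'$ with $\varphi f=f'\varphi$. Since $\hat\varphi$ matches leaves, we can number the orbits in $\Omega'_{d-1}$ so that
$$\varphi(W^u(O_j)\cap V)=W^u(O'_j)\cap V'\quad\text{for all }j.$$
By (F1), the order $\prec$ can be read from the closures of these sets. So this numbering is also compatible with $\prec$. Apply Sections 3 and 4 to $f$ and to $f'$, making the choices independently.

Call a conjugacy $h:U_i\to U_i'$ *admissible* if it maps $W^u(O_j)\cap U_i$ onto $W^u(O_j')\cap U_i'$ for every $j$. Thus $\varphi$ is admissible on $U_0=V$.

**Proposition 6.** *If $h:U_{i-1}\to U'_{i-1}$ is an admissible conjugacy, then there is an admissible conjugacy $\tilde h:U_i\to U_i'$ equal to $h$ outside $T_i$.*

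*Proof.* Let $N$ and $N'$ be the tubes of $O=O_i$ and $O'=O_i'$.

*Step 1: matching coordinates.* The map $h$ sends $W^u(O)\setminus O$ onto $W^u(O')\setminus O'$, component to component. The invariant function $|h(x)|/|x|$ is bounded away from $0$ and $\infty$. So this restriction extends to a conjugacy $h^u:W^u(O)\to W^u(O')$.

By (1), we may choose $N_\varepsilon\subset N$ with $h(\dot N_\varepsilon)\subset\dot N'$. For each cell $I$, the set $\dot N_\varepsilon\cap\{z\in I\}$ is connected, because $d-1\ge2$. Its image lies in $L'$ if $I$ is a point, and misses $L'$ if $I$ is a gap. Since $C'$ is countable, the image lies over a single cell $I'$ of the same kind.

The same argument applies to $h^{-1}$. Over every cell there are points off the axis with arbitrarily small $\tau$, so by (1) the two correspondences are mutually inverse. Thus $I\mapsto I'$ is an equivariant bijection of cells. By connectedness it takes the cells of each line $W^s_p$ onto those of $W^s_{h^u(p)}$.

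For $c\in C$, the level $\{z=c\}$ cuts its component of $\dot N_\varepsilon$ into two connected sides. Each is mapped into one side of $\{z=c'\}$. They go to opposite sides, because every cell is attained. So the bijection preserves separation by points of $C$, and is therefore monotone on each line.

Define $\psi:W^s(O)\to W^s(O')$ as follows. It sends $c\in C$ to $c'$, it is affine on the closure of each bounded gap, and it maps each unbounded gap $I$ onto $I'$ preserving $|z|$. Then $\psi$ is equivariant and is a monotone bijection on each line, hence a homeomorphism.

Identify $E'$ with $E$ by means of $h^u\times\psi$. This respects the dynamics, the cells and the relation $\sim$. Now $h|_{\dot N_\varepsilon}$ satisfies the hypotheses of Lemma 5.

*Step 2: the new map.* Let $\tilde h$ be the map of Lemma 5 on $N_\varepsilon$, and $h$ on $U_i\setminus N_\varepsilon$. It is an equivariant bijection $U_i\to U_i'$, equal to $h$ outside $N\subset T_i$.

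By Lemma 5(a), it equals $h$ on $L\cap U_{i-1}$. A point $c\in C\cap W^u(O_j)$ goes to $c'\in W^u(O_j')$, because $h$ maps the punctured level of $c$ into the level of $c'$, and each of these levels lies in one leaf. So $\tilde h$ matches the unstable manifolds as required.

*Step 3: continuity.* By Lemma 5(a), $\tilde h=h$ on the complement in $U_i$ of the open set $\{\tau<\varepsilon\}$. It therefore suffices to consider sequences $y_n\in N_\varepsilon$ converging to some $y\in U_i$. If $y\in N$, then $y\in N_\varepsilon$ and Lemma 5 applies.

Otherwise $y\in U_{i-1}$, so $y_n\in\dot N_\varepsilon$ for large $n$. Take $y_n^*$ from Lemma 5(b). By Lemma 4, $y\in W^u(O_j)$ for some $j<i$, and $y_n^*\to y$. Hence
$$h(y_n^*)\to h(y)\in W^u(O_j')\cap U_i'\subset U_i'\setminus N'.$$
Since $\tilde h(y_n)\sim h(y_n^*)$, Lemma 4 for $f'$ gives $\tilde h(y_n)\to h(y)=\tilde h(y)$.

So $\tilde h$ is a continuous bijection between $d$-manifolds without boundary. By invariance of domain it is a homeomorphism. ∎

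**End of the proof.** Since $f\in G(M)$, the closed sets $\hat\Gamma^u$ and $\hat\Gamma^s$ are disjoint. So in Lemma 2, applied to $f$ and to $f^{-1}$, we may choose disjoint neighbourhoods $T_0^+,T_0^-\subset V$. The open sets
$$T^+=T_0^+\cup W^s(\Omega_{d-1}),\qquad T^-=T_0^-\cup W^u(\Omega_1)$$
are then disjoint as well.

Starting from $\varphi$, apply Proposition 6 for $i=1,\dots,m$. Do the same for $f^{-1}$ and $f'^{-1}$, again starting from $\varphi$. This gives conjugacies
$$h^+:V\cup W^s(\Omega_{d-1})\to V'\cup W^s(\Omega'_{d-1}),\qquad h^-:V\cup W^u(\Omega_1)\to V'\cup W^u(\Omega'_1),$$
with $h^\pm=\varphi$ outside $T^\pm$.

On $M_0=M\setminus(\Omega_0\cup\Omega_d)$, define $H=h^+$ outside $T^-$ and $H=h^-$ outside $T^+$. These two relatively closed sets cover $M_0$, and both maps equal $\varphi$ on their intersection. So $H$ is continuous and equivariant. It maps

- $T^+$ bijectively onto $\varphi(T_0^+)\cup W^s(\Omega'_{d-1})$;
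- $T^-$ bijectively onto $\varphi(T_0^-)\cup W^u(\Omega_1')$;
- the rest of $M_0$ bijectively onto the rest of $V'$.

Hence $H:M_0\to M_0'$ is a bijection, and by invariance of domain a homeomorphism.

Finally, $M$ and $M'$ are the end compactifications of $M_0$ and $M'_0$, with one end for each deleted point. So $H$ extends to a homeomorphism $M\to M'$. By continuity, $Hf=f'H$ on all of $M$. ∎
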